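\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1:}\par\nopagebreak}
\newcommand{\qed}{\ $\Box$\par\medskip}

\begin{document}
\title{Linear bounds for the global generation of determinant line bundles on moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small On a smooth complex projective surface with a very ample divisor $H$, the $k$-th power of the Donaldson determinant bundle on the moduli space of semistable sheaves of rank $r$ is generated by theta sections as soon as $k\ge (r-1)H^2$. For the determinant bundles of Gieseker's construction, on a variety of any dimension, $k\ge 2r-4$ suffices. Neither bound involves the Chern classes.}

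\bigskip

Fix a smooth connected complex projective variety $X$ and a very ample divisor $H$. Let $M$ be the moduli space of Gieseker semistable sheaves on $X$ of rank $r\ge2$, with given numerical class and determinant. A class $w\in K(X)$ assigns to each family $\cE$ on $S\times X$ the line bundle
$$\Theta(w)=\big(\det R\pi_*(\cE\otimes^L p^*w)\big)^{-1}$$
on $S$, where $\pi$ and $p$ are the two projections. We use two kinds of classes, for which $\Theta(w)$ descends to $M$ (\cite{HL}, Theorem 8.1.5). Since the determinant is fixed, adding to $w$ a zero-cycle of degree $0$ does not change $\Theta(w)$.

For the first kind, $X$ is a surface. Write the slope $c_1\cdot H/r$ in lowest terms as $a/\rho$, with $\rho>0$. The {\it Donaldson bundle} is $\cD=\Theta(v)$, where $v$ has rank $0$, determinant $\cO(\rho H)$ and Euler characteristic $-a$. A line bundle $F$ with $\chi(F)=-ka$ on a smooth curve $C\in|k\rho H|$ defines a {\it theta section} of $\cD^k$. This section is nonzero at $E$ exactly when $H^0(E|_C\otimes F)=0$.

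For the second kind, $X$ has any positive dimension. Call an integer $m$ {\it admissible} if, for every semistable sheaf $E$ with the given invariants, $E(m)$ has no higher cohomology and
$$h^0(J(m))/\rk J\le h^0(E(m))/r\qquad\text{for all subsheaves } 0\ne J\subset E .$$
Every large $m$ is admissible (\cite{HL}, Theorem 4.4.1). Take admissible integers $m_1,\dots,m_N$ and put
\begin{equation}\label{class}
w=\sum_{j=1}^N[\cO(m_j)]-n[\cO_x],\qquad\text{where }\sum_j\chi(E(m_j))=rn,\quad n\in\Z .
\end{equation}
Choose points $x_1,\dots,x_{kn}$ and, at each of them, a linear form on the fibre of $\bigoplus_j\cO(m_j)^{\oplus k}$. These data give a map to the fibres of $E$,
\begin{equation}\label{eval}
\bigoplus_jH^0(E(m_j))^{\oplus k}\longrightarrow\bigoplus_{i=1}^{kn}E_{x_i}.
\end{equation}
Its determinant is a {\it theta section} of $\Theta(w)^k$. It is defined even where $E$ fails to be locally free at some $x_i$, because its Laplace expansion involves only the canonical map $\Lambda^r\cE\to\det\cE$.

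We prove the following results.

\begin{theorem}\label{th1}
Let $X$ be a surface and $k\ge(r-1)H^2$. Let $E$ be a $\mu$-semistable torsion-free sheaf of rank $r$ and slope $a/\rho$. For a general curve $C\in|k\rho H|$ and a general line bundle $F$ on $C$ with $\chi(F)=-ka$,
$$H^0(E|_C\otimes F)=H^1(E|_C\otimes F)=0 .$$
In particular $\cD^k$ is generated by theta sections.
\end{theorem}

\begin{theorem}\label{th2}
Let $X$ have any dimension and let $w$ be a class of the form {\rm(\ref{class})}. For $k\ge\max(1,2r-4)$ the line bundle $\Theta(w)^k$ is generated by theta sections.
\end{theorem}

\begin{cor}\label{cor3}
Let $M$ be the moduli space of semistable sheaves on $\PP^2$ of rank $r$ with $c_1=0$ and $c_2=c\ge r$. For $k\ge\max(1,2r-4)$, the $k$-th power of every nef line bundle on $M$ is globally generated.
\end{cor}

\pf{Proof of Corollary \ref{cor3}}
By \cite{Dr}, every line bundle on $M$ has the form $\Theta(w)$ with $\chi(E\otimes w)=0$. We need two facts about the plane, which are proved at the end.

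\begin{lemma}\label{adm}
For this moduli space, every $m\ge c-r$ is admissible.
\end{lemma}

\begin{lemma}\label{nef}
If $\Theta(w)$ is nef, then $c_1(w)\ge(c-r)\rk w$. If moreover $c>r$, then $\rk w\ge0$.
\end{lemma}

Let $\Theta(w)$ be nef. When $c=r$ the sheaves $E$ have no cohomology, so $\Theta(\cO)$ is trivial and we may arrange that $\rk w=0$. If $\rk w=0$, then $\Theta(w)$ is a nonnegative power of $\cD$, and Theorem \ref{th1} applies because $k\ge r-1$. If $\rk w=N>0$, then $c_1(w)$ is a sum of $N$ integers $m_j\ge c-r$. Hence $w$ has the form (\ref{class}) and Theorem \ref{th2} applies.\qed

Remark \ref{rem13} shows that the bound in Theorem \ref{th1} has to grow with $r$. Remark \ref{rem14} compares the theorems with earlier work.

\medskip

Both theorems are proved by imposing vanishing at general points, one at a time, on a space of sections, and studying the successive drops in dimension. Semistability forces these drops to decrease strictly once they fall below $r$. On the other hand they satisfy congruences modulo $k$. When $k$ is large compared with $r$, the two constraints leave no room for an unexpected section.

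Let $E$ be a vector bundle of rank $r$ on an irreducible variety $Y$, and let $V$ be a finite-dimensional space of sections. We regard $V$ as a subspace of the generic fibre $E_\eta$, and call it {\it semistable} if
$$r\dim(V\cap J)\le\dim V\cdot\dim_{\C(Y)}J$$
for every $\C(Y)$-subspace $J\subset E_\eta$. For general points $y_1,y_2,\dots$ of $Y$, let $V_t$ be the space of elements of $V$ vanishing at $y_1,\dots,y_t$. Put
$$h_t=\dim V_t,\qquad \delta_t=h_{t-1}-h_t .$$
The number $\delta_t$ is the rank of the subsheaf generated by $V_{t-1}$. Hence $r\ge\delta_1\ge\delta_2\ge\cdots$, and $\delta_{t+1}>0$ whenever $h_t>0$.

\begin{lemma}\label{drops}
If $V$ is semistable and $\delta_t=\delta_{t+1}$, then this number is $0$ or $r$.
\end{lemma}

\pf{Proof}
Suppose that $\delta_t=\delta_{t+1}=b$ with $0<b<r$. Write $J(y_1,\dots,y_i)$ for the $\C(Y)$-span of the sections vanishing at the points listed. For general points, comparing dimensions gives
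$$J(y_1,\dots,y_{t-1})=J(y_1,\dots,y_t)=J(y_2,\dots,y_t).$$
Replacing the points one after another, we see that this subspace $J$ does not depend on them.

Let $V'=V\cap J$. It contains $V_{t-1}$, so $V'_i=V_i$ for $i\ge t-1$. The drops of $V'$ are at most $b$, they are nonincreasing, and the one of index $t+1$ equals $b$. So the first $t+1$ drops all equal $b$. Therefore $\dim V'\ge(t+1)b$ and $\dim V'=h_{t-1}+(t-1)b$. Since $\dim V\le h_{t-1}+(t-1)r$, we get $\dim V/V'\le(t-1)(r-b)$. Thus $\dim V'/b>\dim(V/V')/(r-b)$, which contradicts semistability.\qed

The theorems will be deduced from the next two propositions.

\begin{prop}\label{curve}
Let $E$ be a torsion-free sheaf of rank $r$ on the surface $X$. Let $k\ge r/2$ be an integer and $d$ a positive multiple of $k$. Suppose that, for general $C\in|dH|$, the bundle $E|_C$ is semistable and its slope is an integer multiple of $k$. Then $H^0(E|_C\otimes F)=0$ for a general $C$ and a general line bundle $F$ on $C$ with $\chi(E|_C\otimes F)=0$.
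\end{prop}

\begin{prop}\label{points}
Let $V\subset H^0(Y,E)$ be semistable of dimension $rn$, and let $k\ge\max(1,2r-4)$. For general points $(y_i,u_i)\in Y\times\C^k$, $1\le i\le kn$, the map
$$V^{\oplus k}\longrightarrow\bigoplus_iE_{y_i},\qquad (s_1,\dots,s_k)\longmapsto\Big(\sum_ju_{ij}\,s_j(y_i)\Big)_i$$
is bijective.
\end{prop}

\pf{Proof of Theorem \ref{th1}}
Put $d=k\rho$ and let $C\in|dH|$ be general. The slope of $E|_C$ is $ka$, and $k\ge r/2$. By Proposition \ref{curve} it is enough to show that $E|_C$ is semistable.

Let its Harder--Narasimhan factors have ranks $r_i$ and slopes $\mu_1>\dots>\mu_s$. We use the two estimates that make up the proof of Flenner's restriction theorem (\cite{Fl}; \cite{HL}, proof of Theorem 7.1.1):
$$r_i\mu_i\in d\,\Z,\qquad \mu_i-\mu_{i+1}\le\frac{d^2H^2}{\binom{d+2}{2}-2}<2H^2 .$$
Suppose $s>1$. Let $i$ be the last index with $\mu_i>ka$, and $j$ the first with $\mu_j<ka$. The first estimate gives $\mu_i-ka\ge k/r_i$ and $ka-\mu_j\ge k/r_j$.

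If $j=i+1$, then $\mu_i-\mu_j\ge4k/r\ge2k/(r-1)$. Otherwise a factor of slope $ka$ lies between the two, so $\min(r_i,r_j)\le(r-1)/2$. In both cases two consecutive slopes differ by at least $2k/(r-1)\ge2H^2$. This contradicts the second estimate.\qed

\begin{lemma}\label{mix}
Let $W_1,\dots,W_N\subset H^0(Y,E)$ be semistable. Then $\bigoplus W_j$, viewed through $(s_j)\mapsto\sum u_js_j$ as a space of sections of the pullback of $E$ to $Y\times\C^N$, is semistable.
\end{lemma}

\pf{Proof}
Let $J$ be a subspace of dimension $b$ of the generic fibre over $Y\times\C^N$. Order the monomials in $u_1>\dots>u_N$ lexicographically. Let $J_0\subset E_\eta$ be spanned by the leading coefficients of the nonzero elements of $J\cap E_\eta[u_1,\dots,u_N]$. Vectors with independent leading coefficients are independent, so $\dim J_0\le b$. If $\sum u_js_j\in J$, the first nonzero $s_j$ lies in $J_0$. Hence
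$$\dim\Big(J\cap\bigoplus W_j\Big)\le\sum\dim(W_j\cap J_0)\le\frac br\sum\dim W_j ,$$
as required.\qed

\pf{Proof of Theorem \ref{th2}}
Let $E$ be semistable. Let $Y\subset X$ be a dense open set on which $E$ is locally free and $\cO(1)$ is trivial. Each $H^0(E(m_j))$ is a semistable space of sections of $E|_Y$. By Lemma \ref{mix} their direct sum, of dimension $rn$, is semistable on $Y\times\C^N$. Proposition \ref{points} provides points and linear forms for which (\ref{eval}) is bijective.\qed

\pf{Proof of Proposition \ref{points}}
Let $U=\C^k$. By Lemma \ref{mix}, $V\otimes U^*$ is a semistable space of sections on $Y\times U$. Let $h_t$ and $\delta_t$ be its invariants, and put $f_t=\delta_1+\dots+\delta_t$. We claim that for each $t\ge1$ there is an integer $\sigma_t$ with
\begin{equation}\label{cong1}
0\le\sigma_t\le\delta_t,\qquad f_t\equiv t\,\sigma_t\pmod k .
\end{equation}

Fix general $y_1,\dots,y_t$. The images of the spaces $E_{y_i}^*\otimes u_i$ span a subspace $\Sigma(u)\subset V^*\otimes U$, of dimension $f_t$ for general $u=(u_1,\dots,u_t)$. Choose a basis of $\Sigma(u)$ made of vectors $e\otimes u_i$, with $\delta_i$ of them coming from the $i$-th point. Their exterior product is a polynomial in $u$, homogeneous of degree $\delta_i$ in $u_i$. Divide it by the greatest common divisor of its coordinates, and call the result $\omega(u)$.

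Up to a constant, $\omega$ is the only Pl\"ucker vector of $\Sigma(u)$ with coprime polynomial coordinates. By the symmetry between the general points $y_i$, it has the same degree $\sigma_t$ in each $u_i$. By construction $\sigma_t\le\delta_t$. For $T\in SL(U)$, uniqueness gives $\omega(Tu)=\kappa(T)\,T\omega(u)$, where $\kappa$ is a character of $SL(U)$ and hence is trivial. Taking for $T$ the multiplication by a primitive $k$-th root of unity proves (\ref{cong1}).

Now let $t_0=kn$ and suppose $h_{t_0}>0$. Then $\delta_{t_0}<r$, since otherwise $f_{t_0}=rt_0=h_0$. Put $\alpha=\delta_{t_0+1}>0$ and $\beta=\delta_{t_0+2}$. Lemma \ref{drops} gives $\beta<\alpha\le r-2$. From (\ref{cong1}) at $t_0$ and at $t_0+2$ we get $\alpha+\beta\equiv2\sigma_{t_0+2}\pmod k$. This is impossible, because
$$0\le2\sigma_{t_0+2}\le2\beta<\alpha+\beta\le2r-5<k .$$
So $h_{t_0}=0$, and the map is bijective.\qed

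\pf{Proof of Proposition \ref{curve}}
Let $g$ be the genus of $C$. The case $g=0$ is clear, so assume $g\ge1$. Choose $m$ so large that, for general $C$, the bundle $E|_C(m)$ has no $H^1$, the space $V=H^0(E|_C(m))$ is semistable, and $t_0=\dim V/r$ is at least $2g+3$. The slope of $E|_C(m)$ is $t_0+g-1$. Hence $t_0$ is an integer and
\begin{equation}\label{t0}
t_0+g-1\equiv0\pmod k .
\end{equation}
Let $h_t$ and $\delta_t$ be the invariants of $V$ on $Y=C$. For a general effective divisor $D$ of degree $t_0$, the line bundle $F=\cO_C(m)(-D)$ is general with $\chi(E|_C\otimes F)=0$. We must show that $h=h_{t_0}=h^0(E|_C\otimes F)$ is zero. The main point is the following.

\begin{lemma}\label{rank}
If $h>0$, the subsheaf $G\subset E|_C\otimes F$ generated by the global sections has rank at least $k$.
\end{lemma}

Granting this, suppose $h>0$. Then $\delta_{t_0+1}=\rk G\ge k$. The dual $E^*$ also satisfies the hypotheses of the proposition, and $E^*|_C\otimes K_C\otimes F^{-1}$ has $h$ sections by Serre duality. By Lemma \ref{rank} they generate a subsheaf of rank $\delta^*\ge k$. For general $x\in C$,
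$$h_{t_0-1}=h^0(E|_C\otimes F(x))=r+h^0(E^*|_C\otimes K_C\otimes F^{-1}(-x))=r+h-\delta^* .$$
Therefore
$$\delta_{t_0}=r-\delta^*\le r-k\le k\le\delta_{t_0+1}\le\delta_{t_0}.$$
So $\delta_{t_0}=\delta_{t_0+1}=r/2$, which Lemma \ref{drops} forbids.\qed

To prove Lemma \ref{rank} we study a line bundle on the powers of $C$. For an effective divisor $D$ put $V_D=H^0(E|_C(m)(-D))\subset V$. The rule $D\mapsto V_D$ is a rational map from the symmetric product $C^{(t)}$ to the Grassmannian of $h_t$-dimensional subspaces of $V$. It is defined outside codimension $2$, so the pullback of the Pl\"ucker bundle extends uniquely to $C^{(t)}$. We write $P_t$ for this line bundle and for its pullback to $C^t$.

Identify $H^2(\Pic^tC,\Z)$ with $\Lambda^2H^1(C,\Z)$, and let $\theta$ be the principal polarization. For a class $\varphi=\sum\alpha\wedge\beta$, put $\varphi\cdot C=\sum\int_C\alpha\cup\beta$, so that $\theta\cdot C=g$. We also regard $\varphi$ as the tensor $\sum(\alpha\otimes\beta-\beta\otimes\alpha)$. Placed in the factors $i$ and $j$, it gives a class $\varphi_{ij}\in H^2(C^t,\Z)$. Let $\eta_i$ be the class of a point on the $i$-th factor. The diagonals have classes
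\begin{equation}\label{diag}
[\Delta_{ij}]=\eta_i+\eta_j-\theta_{ij}.
\end{equation}

\begin{lemma}\label{pluck}
For $t\ge2g$ there is a nef divisor class $\varphi_t$ on the Jacobian of $C$ such that, on $C^t$,
$$c_1(P_t)=(h_t+\varphi_t\cdot C)\sum_i\eta_i+\sum_{i<j}(\varphi_t)_{ij}.$$
\end{lemma}

\pf{Proof}
The Abel--Jacobi map $C^{(t)}\to\Pic^tC$ is a projective bundle. On a general fibre $|D|$, the subspace $V_{D'}$ is the product of the fixed space $H^0(E|_C(m)(-D))$ by an equation of $D'$. So $P_t$ restricts to $\cO(h_t)$ on $|D|$.

Choose general points $y_1,\dots,y_{h_t}$, and a linear form on each fibre $E(m)_{y_j}$, so that the resulting forms on $V$ restrict to a basis of $V_D^*$. Their exterior product is a Pl\"ucker coordinate. It gives a nonzero section of $P_t$ which vanishes on each divisor $Z_j=y_j+C^{(t-1)}$. The line bundle $P_t(-\sum Z_j)$ is thus effective and trivial on the fibres. It is therefore the pullback of an effective line bundle on $\Pic^tC$, whose class $\varphi_t$ is nef. On $C^t$, each $Z_j$ pulls back to $\sum\eta_i$, and $\varphi_t$ pulls back to $(\varphi_t\cdot C)\sum\eta_i+\sum_{i<j}(\varphi_t)_{ij}$.\qed

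So far the curve has been fixed. Letting it move produces the congruence. By the Lefschetz theorem we may regard $H^1(X,\Z)$ as a subgroup of $H^1(C,\Z)$.

\begin{lemma}\label{fran}
Let $d\ge2$ and $t\ge2g+3$, and let $C$ be general. Then $\varphi_t=\nu_t\theta+\gamma_t$ with $\nu_t\in\Z$ and $\gamma_t\in\Lambda^2H^1(X,\Z)$, and
$$h_t\equiv-\nu_t\,(t+g-1)\pmod d .$$
\end{lemma}

\pf{Proof}
Let $q$ be the irregularity of $X$. Smooth curves in $|H|$ and in $|(d-1)H|$ have genera $g',g''\ge q$, and adjunction gives $g=g'+g''+(d-1)H^2-1\ge2q$. As $g\ge1$, we have $g>q$. The tensor $\theta$ has rank $2g$, so no nonzero multiple of it lies in $H^1(X,\Z)^{\otimes2}$.

Let $\cC$ be the universal curve over a small dense open subset of $|dH|$, and $\cC^t$ its $t$-th fibre power. The spaces $V$ form a vector bundle on the base. The construction of $P_t$ can be carried out on the smooth variety $\cC^t$, and it restricts to the previous one on a general fibre. Pull this line bundle back by
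$$\cC^3\longrightarrow\cC^t,\qquad(x,y,z)\longmapsto(x,y,z,\dots,z).$$

Since $d\ge2$, three distinct points impose independent conditions on $|dH|$. Hence the complement of the diagonals in $\cC^3$ is open in a projective bundle over an open subset of $X^3$. It follows that $\Pic\cC^3$ is generated by $\Pic X^3$, the three diagonals, and the hyperplane class of $|dH|$. The last of these is trivial on the fibres. So on $C^3$ the class of the pullback of $P_t$ is
$$\xi|_{C^3}-\nu[\Delta_{12}]-\nu'[\Delta_{13}]-\nu''[\Delta_{23}],\qquad \xi\in H^2(X^3,\Z),\quad\nu,\nu',\nu''\in\Z .$$
We compare K\"unneth components with Lemma \ref{pluck}, using (\ref{diag}). The components in the factors $(1,2)$ and $(1,3)$, and the coefficient of $\eta_1$, give
$$\varphi_t=\nu\theta+\gamma,\qquad(t-2)\varphi_t=\nu'\theta+\gamma',\qquad h_t+\varphi_t\cdot C=l-\nu-\nu' .$$
Here $\gamma,\gamma'\in H^1(X,\Z)^{\otimes2}$. The integer $l$ is the degree on $C$ of a class in $H^2(X,\Z)$, so $d$ divides $l$.

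The first two equations force $\nu'=(t-2)\nu$. The tensor $\gamma$ is alternating, because $\varphi_t$ and $\theta$ are. Hence $\gamma\cdot C$ is also the degree on $C$ of a class in $H^2(X,\Z)$, and is divisible by $d$. The third equation now reads $h_t+\nu g\equiv-(t-1)\nu\pmod d$.\qed

\pf{Proof of Lemma \ref{rank}}
There is nothing to prove if $k=1$, so we may assume $d\ge2$. Put $\delta=\rk G=h-h_{t_0+1}$, and write $\varphi=\nu\theta+\gamma$ for the class $\varphi_{t_0+1}$. Lemma \ref{fran} and (\ref{t0}) give $h\equiv0$ and $h_{t_0+1}\equiv-\nu$ modulo $k$. Hence
\begin{equation}\label{cong2}
\delta\equiv\nu\pmod k .
\end{equation}
Consider the divisor class
$$\varepsilon=\delta\theta-\varphi=(\delta-\nu)\theta-\gamma .$$
Let $e_1,\dots,e_g$ be the eigenvalues of its Hermitian form with respect to that of $\theta$. They are real and their sum is $\varepsilon\cdot C$. They have three further properties.

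\smallskip
(i) {\it Each $e_i$ is at most $\delta$.} This holds because $\varphi$ is nef.

\smallskip
(ii) {\it Their sum is positive.} Let $D$ be general of degree $t_0$. The curve $D+C\subset C^{(t_0+1)}$ avoids the indeterminacy locus of the map to the Grassmannian. For general $x$, the space $V_{D+x}$ is the kernel of $V_D\to G_x$. So $P_{t_0+1}$ restricts to $\det G$ on this curve, and Lemma \ref{pluck} gives $\deg G=h-\delta+\varphi\cdot C$. Therefore
$$\varepsilon\cdot C=\delta g-\deg G+h-\delta=h-\chi(G).$$
The bundle $E|_C\otimes F$ is semistable with Euler characteristic $0$, so $\chi(G)\le0$. Thus $\varepsilon\cdot C\ge h>0$.

\smallskip
(iii) {\it The numbers $e_i/k$ are algebraic integers.} View the tensors as maps $H_1(C,\Z)\to H^1(C,\Z)$. Then $\theta$ is invertible, and the eigenvalues of $\varepsilon\theta^{-1}$ are the $e_i$, each taken twice. The image of $\gamma\theta^{-1}$ lies in $H^1(X,\Z)$. On this subgroup, $\gamma\theta^{-1}$ is up to sign the composite of $\gamma$ with the map $H^1(X,\Z)\to H^1(X,\Z)^*$ given by the form $d\int_X\alpha\cup\beta\cup H$. So the eigenvalues of $\gamma\theta^{-1}$ are $d$ times algebraic integers. Together with (\ref{cong2}) this proves (iii).

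\smallskip
Suppose that $\delta<k$. By (i) the numbers $1-e_i/k$ are positive. The square of their product is the rational number $\det(1-\varepsilon\theta^{-1}/k)$, which is an integer by (iii). So their product is at least $1$, and hence so is their arithmetic mean. This says that $\sum e_i\le0$, contrary to (ii).\qed

It remains to prove the two lemmas on the plane.

\pf{Proof of Lemma \ref{adm}}
Let $J\subset E$ have rank $b>0$, and put $z_j=b\binom{j+2}2-h^0(J(j))$. We show that $z_m\ge bc/r$ for $m\ge c-r$, that is, $h^0(J(m))\le\frac br\chi(E(m))$. This suffices: $H^2(E(m))=0$, and the case $J=E$ then gives $H^1(E(m))=0$.

Since $c>0$, semistability gives $H^0(E)=0$, so $z_0=b$. Let $j\ge1$. Let $J'(j)\subset J(j)$ be generated by the global sections, and let $\ell$ be a general line. As $J'(j)|_\ell$ is globally generated and $c_1(J')\le0$,
$$h^0(J(j))-h^0(J(j-1))\le h^0(J'(j)|_\ell)=(j+1)\rk J'+c_1(J')\le(j+1)b .$$
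Thus $z_j\ge z_{j-1}$. If this is strict for all $1\le j\le m$, then $z_m\ge b+c-r\ge bc/r$.

Suppose instead that $z_j=z_{j-1}$ for some $j\le m$. Then $\rk J'=b$ and $c_1(J')=c_1(J)=0$. Moreover $J(j)|_\ell$ is globally generated and all its sections lift to $\PP^2$. Both properties persist for larger twists, so the sequence $z$ is constant from $j$ on. Its value for large twists is at least $bc/r$, by Gieseker semistability.\qed

\pf{Proof of Lemma \ref{nef}}
For every $c'\ge r$ there is a $\mu$-stable bundle $B_{c'}$ of rank $r$ with $c_1=0$ and $c_2=c'$ (\cite{DL}). If $c>r$, the kernels of a pencil of surjections $B_{c-1}\to\cO_x$ form a family in $M$ on which $\Theta(w)$ has degree $\rk w$. This proves the second assertion.

For the first, let $B=B_r$, which has no cohomology. The spaces $H^1(B(-2))$ and $H^1(B(-1))$ both have dimension $r$, so multiplication by the equation of some line $\ell$ is not injective. Then $B|_\ell$ is nontrivial. Since $H^1(B|_\ell)=0$, it has a summand $\cO_\ell(-1)$. The kernel $A$ of $B\to\cO_\ell(-1)$ is locally free, with $c_1(A)=-1$ and $\chi(A)=0$. By the stability of $B$, every nonzero $A'\subset A$ has $c_1(A')\le-1$. In the case of equality $A'$ has no sections and no nonzero map to $\cO(-3)$, so $\chi(A')\le0$.

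Let $Q=\cO_\ell(r-c-1)$. The space $\Ext^1(Q,A)=H^0(A|_\ell(c-r+2))$ has dimension at least $2$. Consider a nonsplit extension
$$0\to A\to E\to Q\to0 .$$
It has $c_1(E)=0$ and $\chi(E)=r-c$. It is torsion-free, because $\Ext^1(Q/Q',A)=0$ for all $0\ne Q'\subset Q$. A nonzero subsheaf $E'\subset E$ has $c_1(E')\le0$. In the case of equality $c_1(E'\cap A)=-1$, so
$$\chi(E')\le\chi(Q)=r-c\le(r-c)\rk E'/r .$$
Hence $E$ is semistable. On a pencil of such extensions $\Theta(w)$ has degree $\chi(Q\otimes w)=c_1(w)-(c-r)\rk w$.\qed

\begin{rem}\label{rem13}
{\rm The vanishing in Theorem \ref{th1} can fail for $k=\sqrt r-1$, already on the plane. Fix a line $\ell$ and let $A$ be the kernel of $H^0(\cO_\ell(k))\otimes\cO_{\PP^2}\to\cO_\ell(k)$. It is a bundle of rank $k+1$ with $c_1=-1$. It contains no nonzero constant subbundle, so it is $\mu$-stable. The equation of a general curve $C$ of degree $k$, restricted to $\ell$, gives a nonzero section of $A|_C$. Thus $E=A\otimes A^*$ is $\mu$-semistable of degree $0$, while $E|_C$ contains the bundle $A^*|_C$ of positive degree.

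We do not know the optimal order of growth between $\sqrt r$ and $r$. The factor $H^2$ in Theorem \ref{th1} comes only from the restriction step. Once $E|_C$ is known to be semistable, Proposition \ref{curve} needs no more than $k\ge r/2$, on any surface.}
\end{rem}

\begin{rem}\label{rem14}
{\rm The spaces $H^0(M,\cD^k)$ on the plane are the motivation for Danila's work on tautological bundles \cite{Da}. The theorems above do not compute these spaces or settle strange duality. They show that the theta sections, which span the image of the duality map, have no common zero from a level linear in the rank.

That some power of $\cD$ is globally generated is due to Le Potier \cite{LP} and Li \cite{Li}. One restricts to a curve of large degree and then uses theta functions on that curve, which exist by \cite{Fa}. The resulting exponent is the degree of the curve times the rank of an auxiliary bundle $F$. On a fixed curve $F$ cannot always be a line bundle, by Raynaud's examples \cite{Ra}. Popa and Roth \cite{PR} bounded the necessary level by $\lfloor r^2/4\rfloor$, and Zhang \cite{Zh} recently proved Popa's conjectured linear bound. Even with Zhang's bound and the restriction estimate used above, the product is quadratic in $r$. Proposition \ref{curve} removes the second factor.

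Theta functions in arbitrary dimension were constructed by \'Alvarez-C\'onsul and King \cite{AK} from Kronecker modules. The degree bounds of Derksen and Makam \cite{DM} for such modules depend on their size, and so on the Chern classes. Nef cones of moduli spaces on the plane are studied in \cite{St} and \cite{CH}, and no novelty is claimed for Lemma \ref{nef}.}
\end{rem}

\noindent{\bf Note:} The plan of bounding from below the rank of the subsheaf generated by the sections, and then doing the same for the Serre dual, is taken from \cite{Zh}, which treats auxiliary bundles of higher rank on a fixed curve. Lemma \ref{drops} is a form of the stationarity argument for secant varieties in \cite{Ad} and \cite{BC}. The divisibility of $h_{t_0}$ by $k$ is an analogue of the regularity lemma of \cite{IQS}. The description of line bundles on the universal curve goes back to Weil and is used in \cite{MR}.

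\begin{thebibliography}{99}\small
\bibitem{Ad} B. \AA dlandsvik, {\it Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988).
\bibitem{AK} L. \'Alvarez-C\'onsul, A. King, {\it A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).
\bibitem{BC} A. Taveira Blomenhofer, A. Casarotti, {\it Nondefectivity of invariant secant varieties}, arXiv preprint (2023).
\bibitem{CH} I. Coskun, J. Huizenga, {\it The ample cone of moduli spaces of sheaves on the plane}, Algebr. Geom. 3 (2016).
\bibitem{Da} G. Danila, {\it Sections de la puissance tensorielle du fibr\'e tautologique sur le sch\'ema de Hilbert ponctuel d'une surface}, arXiv preprint (2001).
\bibitem{DM} H. Derksen, V. Makam, {\it Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017).
\bibitem{Dr} J.-M. Dr\'ezet, {\it Groupe de Picard des vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\C)$}, Ann. Inst. Fourier 38 (1988).
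\bibitem{DL} J.-M. Dr\'ezet, J. Le Potier, {\it Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem{Fa} G. Faltings, {\it Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).
\bibitem{Fl} H. Flenner, {\it Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984).
\bibitem{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{IQS} G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, {\it Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017).
\bibitem{LP} J. Le Potier, {\it Fibr\'e d\'eterminant et courbes de saut sur les surfaces alg\'ebriques}, in Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179 (1992).
\bibitem{Li} J. Li, {\it Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. 37 (1993).
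\bibitem{MR} V. B. Mehta, A. Ramanathan, {\it Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. 258 (1982).
\bibitem{PR} M. Popa, M. Roth, {\it Stable maps and Quot schemes}, Invent. Math. 152 (2003).
\bibitem{Ra} M. Raynaud, {\it Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).
\bibitem{St} S. A. Str\o mme, {\it Ample divisors on fine moduli spaces on the projective plane}, Math. Z. 187 (1984).
\bibitem{Zh} X. Zhang, {\it Linear bounds for generalized theta functions}, arXiv:2612.46892.
\end{thebibliography}

\end{document}
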